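\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Higher order boundary Harnack with rough motion]{Higher order parabolic boundary Harnack inequality in domains that are rough in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heat equation, boundary Harnack, moving domains, higher regularity.}
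\subjclass[2020]{35K05, 35B65, 35R35, 60H15.}

\begin{abstract}
We consider the heat equation in domains whose time slices are smooth but whose motion is only H\"older continuous. There, solutions vanishing on the boundary need not be Lipschitz, and positive ones may vanish to infinite order. We prove that the quotient of two solutions is nevertheless almost Lipschitz, and that on each slice of the boundary it is as smooth as the slice, up to an arbitrarily small loss, provided that the motion is $C^\gamma$ for every $\gamma<\frac12$. This covers $\Lip(1,\frac12)$ domains with arbitrary constant and domains moved by a Brownian path. The threshold $\frac12$ is sharp.

We also show that in any $\Lip(1,\frac12)$ domain the quotient is smooth along the boundary in every direction in which the boundary is smooth. We give applications to the heat equation with transport noise and to the parabolic obstacle problem.
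\end{abstract}

\maketitle

\section{Introduction}

This paper is about quotients of solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\partial_tu-\Delta u&=&0&\text{in }\Omega\cap Q_1\\
u&=&0&\text{on }\partial\Omega\cap Q_1,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^{n+1}$, $n\ge2$, is a moving domain and $Q_1$ is a cylinder.

De Silva and Savin \cite{DS15} discovered that in a $C^\beta$ domain, $\beta>1$ not an integer, the quotient of two positive harmonic functions vanishing on the boundary is $C^\beta$. Parabolic versions were proved by Banerjee and Garofalo \cite{BG16} and by Kukuljan \cite{Ku22}; see \cite{TTV,AFV,DJ} for an approach through degenerate equations. In the parabolic results, $\beta$ derivatives of the quotient are paid for with at least $\beta/2$ derivatives of the boundary in time. Under such an assumption the Schauder estimates and the Hopf lemma hold, and the quotient gains one derivative over what they predict.

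Both tools are lost when the boundary is only $C^{1/2}$ in time, which is the scale invariant class. In $\{x_n>-A|t|^{1/2}\}$ a positive solution behaves at $t=0$ like $x_n^\alpha$, with $\alpha\to0$ as $A\to\infty$. Caloric measure on a $C^{1/2}$ curve can be singular \cite{KW80}. Below $C^{1/2}$, for instance in $\{x_n>|t|^\gamma\}$ with $\gamma<\frac12$, positive solutions can vanish to infinite order. For the quotient, what is known in $\Lip(1,\frac12)$ domains is H\"older continuity with a small exponent \cite{FSY99,Ny97,HLN04,DS22}, which improves to almost Lipschitz continuity when the domain is flat in space and in time \cite{Ku22,To24}.

We show that the higher order boundary Harnack inequality does not depend on the Schauder estimates or on the Hopf lemma. Along the time slices of the boundary it survives in the scale invariant class and slightly beyond it, where the gain is infinitely many derivatives. We also determine the H\"older exponent at which this stops.

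\begin{definition}\label{def}
Let $\gamma\in(0,\frac12]$ and $M,H\ge1$. We say that $\Omega$ is $\Lip(1,\gamma)$ if $\Omega=\{x_n>F(x',t)\}$, where $F\colon\R^{n-1}\times\R\to[-\frac H4,\frac H4]$ satisfies
\begin{equation}\label{lip}
|F(x',t)-F(y',s)|\le M\big(|x'-y'|+|t-s|^\gamma\big).
\end{equation}
We say that $\Omega$ has $C^\beta$ slices if moreover $\|F(\cdot,t)\|_{C^\beta}\le M$ for all $t$. We write
$$Q_r'=B_r'\times(-r^2,0],\qquad Q_r=B_r'\times(-rH,rH)\times(-r^2,0].$$
\end{definition}

Our solutions will always be normalised as follows:
\begin{equation}\label{norm}
u_1,u_2\in C(\overline{\Omega\cap Q_1})\text{ solve \eqref{eq}},\qquad 0\le u_2\le C_2,\qquad u_2\big(\tfrac H2e_n,-\tfrac34\big)\ge c_2>0.
\end{equation}
No lower bound for $u_2$ near the boundary is assumed. The boundary values of the quotient are denoted by
$$g(x',t)=\lim_{x_n\downarrow F(x',t)}\frac{u_1}{u_2}(x',x_n,t).$$
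The main result is the following.

\begin{theorem}\label{main}
Let $\beta>1$ and $\varepsilon\in(0,\frac15]$, and define $\gamma$ and $\mu$ by
$$\gamma=\frac12-\frac{\varepsilon}{400}\min\{1,\beta-1\},\qquad \frac1\mu=\frac1\beta+\varepsilon.$$
Let $\Omega$ be $\Lip(1,\gamma)$ with $C^\beta$ slices, and let $u_1,u_2$ satisfy \eqref{norm}. Then
$$\Big\|\frac{u_1}{u_2}\Big\|_{C^{1-\varepsilon}_p(\overline\Omega\cap Q_{1/2})}+\sup_{-1/4<t\le0}\|g(\cdot,t)\|_{C^\mu(B'_{1/2})}\le C\|u_1\|_{L^\infty(\Omega\cap Q_1)},$$
where $C$ depends only on $n,\beta,\varepsilon,M,H,c_2,C_2$.

In particular, let $\Omega$ be $\Lip(1,\gamma)$ for every $\gamma<\frac12$. If it has $C^\beta$ slices, then $g(\cdot,t)\in C^\mu$ for every $\mu<\beta$. If it has $C^\infty$ slices, then $g(\cdot,t)\in C^\infty$.
\end{theorem}

The exponent $\frac12$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $\gamma\in(0,\frac12)$ and $\mu>\frac2{1-2\gamma}$. There is a sequence of $\Lip(1,\gamma)$ domains with $C^\infty$ slices, and of solutions satisfying \eqref{norm}, for which all the bounds in the hypotheses are uniform, while $\|g(\cdot,0)\|_{C^\mu(B_{1/2}')}\to\infty$.
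\end{theorem}

Thus, for smooth slices and $\gamma$ close to $\frac12$, the number of derivatives of $g$ that can be estimated is comparable to $(1-2\gamma)^{-1}$.

The proof also allows roughness in some of the space variables. The next statement seems to be new even for harmonic functions in Lipschitz domains. It is a boundary counterpart, for quotients, of partial Schauder estimates such as those in \cite{DK11}.

\begin{theorem}\label{partial}
Let $\Omega$ be $\Lip(1,\frac12)$ and let $u_1,u_2$ satisfy \eqref{norm}. Let $1\le m\le n-1$, and assume that the derivatives of $F$ of every order in $x_1,\dots,x_m$ are bounded. Then the same holds for $g$ in $Q'_{1/2}$.
\end{theorem}

Boundaries just below $C^{1/2}$ arise from stochastic equations. Let $D\subset\R^n$ be a bounded connected $C^\infty$ domain, and let $\xi$ be a Brownian motion in $\R^n$ with any constant covariance. The problem
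\begin{equation}\label{spde}
du=\Delta u\,dt+\nabla u\circ d\xi\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
is solved by $u(x,t)=v(x+\xi(t),t)$, where $v$ solves the heat equation in the moving domain $D+\xi(t)$. Its solutions are H\"older continuous up to $\partial D$, but the exponent can be arbitrarily small \cite{Kr03,Ge19}. Their quotients are much better.

\begin{corollary}\label{corspde}
Let $u_1,u_2$ solve \eqref{spde} with initial data in $C(\overline D)$, and let $u_2(\cdot,0)\ge0$, $u_2(\cdot,0)\not\equiv0$. Then almost surely, for all $t>0$, the function $\frac{u_1}{u_2}(\cdot,t)$ belongs to $C^{1-\varepsilon}(\overline D)$ for every $\varepsilon\in(0,1)$, and its restriction to $\partial D$ is $C^\infty$.
\end{corollary}

As in \cite{DS15,BG16,Ku22}, the inequality also yields higher regularity of free boundaries. In our case the right-hand side can be an arbitrary distribution in time.

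\begin{corollary}\label{corfb}
Let $v\ge0$ and $\nabla v$ be continuous in $Q_1$, with $\{v>0\}=\Omega\cap Q_1$. Assume that
$$\partial_tv-\Delta v=-f(t)\quad\text{and}\quad\partial_nv>0\qquad\text{in }\{v>0\},$$
where $f$ is a distribution. Suppose that $\Omega$ is $\Lip(1,\frac12)$, or else that it is $\Lip(1,\gamma)$ for all $\gamma<\frac12$ and has $C^\beta$ slices for some $\beta>1$. Then the time slices of the free boundary are $C^\infty$ in $Q_1$, locally uniformly in time.
\end{corollary}

No further regularity in time can be concluded here. Indeed, if $u(x_n,t)>0$ is caloric and vanishes on a given $C^{1/2}$ curve $x_n=F(t)$, then $v=\int_{F(t)}^{x_n}u$ satisfies the hypotheses.

\begin{remark}
We treat only the heat equation without right-hand side, and we lose an $\varepsilon$ in the exponent. So Theorem~\ref{main} does not contain the results of \cite{BG16,Ku22}, which allow variable coefficients. The constants $400$ and $2$ in Theorems~\ref{main} and~\ref{sharp} are not meant to be optimal.
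\end{remark}

\subsection{Strategy of the proofs}
For $\gamma<\frac12$ the domain degenerates under parabolic rescaling, so the blow-up method of \cite{Ku22} is not available. We work instead with Brownian motion conditioned to avoid the boundary. Conditioning goes back to Doob \cite{Do84}, and probabilistic proofs of the classical boundary Harnack inequality to Bass and Burdzy \cite{BB91}. There are three steps.

First, we show that a conditioned path spends very little time near the boundary, however the boundary moves (Proposition~\ref{occ} and Corollary~\ref{green}). This replaces the usual barriers.

Second, we compare the domain at small scales with a moving half-space. For convex slices the Brascamp--Lieb inequality controls quotients with no assumption on the motion. An iteration gives the almost Lipschitz estimate.

Third, we mollify the slices at scale $1/\lambda$. This moves the boundary by $\lambda^{-\beta}$, and the first two steps show that the quotient changes by little more than that. In the mollified domain each tangential derivative costs little more than a factor $\lambda$. As in Bernstein's inverse theorem of approximation theory, the two facts together give the regularity of $g$.

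\subsection{Notation}
Points are $X=(x,t)=(x',x_n,t)$, and $|X|=|x|+|t|^{1/2}$. For $\alpha<1$, $C^\alpha_p$ is the H\"older space for this distance. The symbols $\nabla$ and $D$ refer to space variables only, and $\Delta^k_h$ is the $k$-th finite difference with step $h$. We set
$$d(X)=x_n-F(x',t),\qquad \sigma=1-2\gamma,\qquad\theta=\min\{1,\beta-1\}.$$
Constants $C,c>0$, and the meaning of ``small'', may depend on $n,\gamma,\beta,M,H$ and on the order of the derivatives involved.

\subsection{Organisation of the paper}
Section~\ref{s2} sets up the probabilistic framework, and Section~\ref{s3} contains the estimates that hold in every $\Lip(1,\gamma)$ domain. The almost Lipschitz estimate is in Section~\ref{s4}. Theorems~\ref{main} and~\ref{partial} are proved in Section~\ref{s5}, Theorem~\ref{sharp} in Section~\ref{s6}, and the corollaries in Section~\ref{s7}. Two auxiliary lemmas are left to the appendix.

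\section{Preliminaries}\label{s2}

In Sections~\ref{s2}--\ref{s5} we assume $0<\sigma\le10^{-3}$. Then $\sigma/\gamma\le3\sigma$ and $\frac1{2\gamma}\le1+2\sigma$. In Sections~\ref{s2} and~\ref{s3} we use only \eqref{lip} and $|F|\le H/3$.

\subsection{Brownian representation}
We refer to \cite{Do84} for the standard facts in this subsection and the next. Let $b_r$ be Brownian motion in $\R^n$ with generator $\Delta$ and $b_0=0$, so that
\begin{equation}\label{gauss}
\PP\Big(\max_{r\le s}|b_r|\ge R\Big)\le Ce^{-cR^2/s}.
\end{equation}
For $X\in\Omega\cap Q_1$ let $Z_r=(x+b_r,t-r)$, with law $\PP_X$. Let $\tau\le1$ be its exit time from $Q_1$, and let $T_\rho=\inf\{r:d(Z_r)\le\rho\}$.

We call $w$ \emph{admissible} if
\begin{equation}\label{adm}
w(X)=\E_X\big[\varphi(Z_\tau);\ \tau<T_0\big]
\end{equation}
for a Borel function $\varphi$ with $|\varphi|\le1$. We set $w=0$ outside $\Omega$, and $w=\varphi$ at the exit points in $\Omega$. Then $w$ is caloric in $\Omega\cap Q_1$, and $w(Z_{r\wedge\tau\wedge T_0})$ is a martingale. After division by their $L^\infty$ norms, the functions in \eqref{norm} are admissible. Their continuity is used in the proof of Theorem~\ref{main} only for this purpose.

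We need two reference solutions, defined in $Q_1$ and $Q_{3/4}$ respectively:
$$U(X)=\PP_X(\tau<T_0),\qquad V(X)=\PP_X\big(Z\text{ leaves $Q_{3/4}$ through }\{x_n=\tfrac34H\}\text{ before }T_0\big).$$
Raising a path vertically preserves both events, so \emph{$U$ and $V$ are nondecreasing in $x_n$}. Every admissible $w$ satisfies $|w|\le U$, and we write
$$q=w/U.$$
If $u_2$ is as in \eqref{norm}, the interior Harnack inequality gives $u_2\ge cc_2$ on the face $\{x_n=\frac34H\}$ of $Q_{3/4}$. Hence
\begin{equation}\label{u2V}
u_2\ge cc_2V\qquad\text{in }Q_{3/4}.
\end{equation}

\subsection{Conditioned paths}
Let $\hP_X=\PP_X(\,\cdot\mid\tau<T_0)$. Under these laws $Z$, stopped at $\tau$, is a strong Markov process. We have $q(X)=\hE_X\varphi(Z_\tau)$, so $q(Z_{r\wedge\tau})$ is a $\hP_X$-martingale. For $f\ge0$ the Markov property gives
\begin{equation}\label{htrans}
\E_X\int_0^{\tau\wedge T_0}(Uf)(Z_r)\,dr=U(X)\,\hE_X\int_0^\tau f(Z_r)\,dr.
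\end{equation}

\subsection{Known results}
We shall use the following facts.

\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{SZ06} If $0<u\le1$ is caloric in $B_r(x)\times[t-r^2,t]$, then $|\nabla\log u|\le C_nr^{-1}(1+\log\frac1u)$ in $B_{r/2}(x)\times[t-r^2/2,t]$.

\item[(B)] \cite[Theorem 4.1]{BL76} If $\nu=e^{-\Psi}dz$ is a probability measure on a convex set and $D^2\Psi\ge aI$ with $a>0$, then $\operatorname{Var}_\nu f\le a^{-1}\|\nabla f\|^2_{L^\infty}$.

\item[(C)] \cite{Tr83} If $|f|\le1$ and $|\Delta^k_hf|\le|h|^{\mu_0}$ in a ball, with $0<\mu_0<k$, then $f$ is bounded in $C^\mu$ of any smaller ball, for every $\mu<\mu_0$.

\item[(D)] \cite{FSY99,Ny97,HLN04,DS22} Let $\Omega$ be $\Lip(1,\frac12)$ and let $\mathcal O$ be open. If $v_1,v_2>0$ are caloric in $\Omega\cap\mathcal O$ and vanish continuously on $\partial\Omega\cap\mathcal O$, then $v_1/v_2$ is locally H\"older continuous in $\overline\Omega\cap\mathcal O$.
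\end{enumerate}

The classical boundary Harnack inequality (D) is not used for Theorem~\ref{main}.

\section{Basic boundary estimates}\label{s3}

The reference solutions may vanish to infinite order, but their logarithms blow up slowly.

\begin{lemma}\label{lower}
We have $U\ge\exp(-Cd^{-3\sigma})$ in $\Omega\cap Q_1$, and $V\ge\exp(-Cd^{-3\sigma})$ in $\Omega\cap Q_{0.7}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of paths with $|b_r|\le r^\gamma/20$ for all $r\le\frac1{16}$. It has positive probability, since $\gamma<\frac12$. Put
$$d=d(X),\quad A=2M+1+8H,\quad r_0=(d/A)^{1/\gamma},\quad\phi(r)=A(r+r_0)^\gamma-d.$$
If $b-\phi e_n\in\mathcal E$, then by \eqref{lip}
$$d(Z_r)\ge A(r+r_0)^\gamma-(2M+1)r^\gamma\ge8H(r+r_0)^\gamma\qquad\text{for }r\le\tfrac1{16}.$$
So the path stays in $\Omega$, passes the height $H$ before time $\frac1{16}$, and moves horizontally by less than $\frac1{20}$. It is therefore counted by $U(X)$, and also by $V(X)$ if $X\in Q_{0.7}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
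$$\PP(b-\phi e_n\in\mathcal E)\ge\PP(\mathcal E)^2\exp\Big(-\frac12\int_0^{1/16}\phi'^2\Big),$$
and $\int\phi'^2\le Cr_0^{-\sigma}\le Cd^{-3\sigma}$.
\end{proof}

It follows that $U$ is essentially constant on the scale
$$\varrho(X)=d(X)^{1+5\sigma}.$$

\begin{lemma}\label{interior}
Let $X\in\Omega\cap Q_{2/3}$ and $\varrho=\varrho(X)$. Let $W\in\{U,V\}$, and let $w$ be admissible. Then for all $\rho>0$ and $j\ge0$,
\begin{align}
W(X)-W(X-\rho e_n)&\le C\rho\varrho^{-1}W(X),\label{shift}\\
|D^jw(X)|&\le C\varrho^{-j}U(X),\label{der}\\
\hP_X(T_\rho\le\tau)&\le C\rho\varrho^{-1}.\label{hit}
\end{align}
If $d(X)$ is small, then $\mathcal C(X)=B_\varrho(x)\times[t-\varrho^2,t]$ lies in $\Omega$, and $U\le CU(X)$ in $\mathcal C(X)$.
\end{lemma}

\begin{proof}
We may assume that $d=d(X)$ is small, since otherwise \eqref{shift} and \eqref{der} are standard interior estimates. Let $r=cd^{1/(2\gamma)}$. By \eqref{lip}, $B_r(x)\times[t-r^2,t]$ lies in $\{d/2\le d(\cdot)\le2d\}$. So (A) and Lemma~\ref{lower} give
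$$|\nabla\log W|\le Cr^{-1}d^{-3\sigma}\le C\varrho^{-1}\qquad\text{in }\mathcal C(X).$$
We integrate this bound along a vertical segment and use that $W$ is monotone. This gives \eqref{shift} for $\rho\le d/2$. For larger $\rho$ the inequality is trivial.

The same bound shows that the values of $U$ on each time slice of $\mathcal C(X)$ are comparable. The path from $X$ stays in $\mathcal C(X)$ up to time $\varrho^2$ with probability at least $c$, so $U(X)\ge c\inf_{B_\varrho(x)}U(\cdot,t')$ for $t'\in[t-\varrho^2,t]$. Hence $|w|\le U\le CU(X)$ in $\mathcal C(X)$, and interior estimates give \eqref{der}.

Finally, raising paths by $\rho$ shows that $\PP_X(\tau<T_\rho)\ge U(X-\rho e_n)$. So \eqref{hit} follows from \eqref{shift}.
\end{proof}

The next estimate is the one on which the rest of the paper relies. The idea is that a path which is close to the boundary at a given time had a comparable chance of being beyond it at that time, and a path can leave the domain for the first time only once.

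\begin{proposition}\label{occ}
For $X\in\Omega\cap Q_1$ and $\rho>0$,
$$\hE_X\int_0^\tau\chi_{\{d(Z_r)\le\rho\}}\,dr\le C\rho^2\log(2+\rho^{-1})\,d(X)^{-3\sigma}.$$
\end{proposition}

\begin{proof}
Let $\Lambda=\int_0^{\tau\wedge T_0}\chi_{\{d(Z_r)\le\rho\}}dr$, and put $L=2\sqrt{\log(2+\rho^{-1})}$ and $h=L^2\rho^2$. If $N$ is a standard normal variable, then
\begin{equation}\label{normal}
\PP(N\le a+1/L)\le e^{-L^2/2}+e^2\,\PP(N\le a)\qquad\text{for all }a\in\R.
\end{equation}
Indeed, on $[-L,\infty)$ a shift by $-1/L$ decreases the normal density at most by the factor $e^2$.

Fix $r\ge h$. Condition on the path up to time $r-h$ and on the first $n-1$ components of $b_r$. Then $d(Z_r)$ is a normal variable with variance $2h$, and $\rho/\sqrt{2h}\le1/L$. By \eqref{normal},
\begin{align*}
\PP_X\big(T_0>r,\ d(Z_r)\le\rho\big)&\le\rho^2+e^2\,\PP_X\big(T_0>r-h,\ d(Z_r)\le0\big)\\
&\le\rho^2+e^2\,\PP_X(r-h<T_0\le r).
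\end{align*}
Integrating over $h\le r\le1$, we get
$$\E_X\Lambda\le h+\rho^2+e^2h\le10h$$
for every starting point. As in Khas'minskii's lemma \cite{Kh59}, the Markov property then gives $\E_X\Lambda^j\le j!\,(10h)^j$ for all $j$. Thus $\E_Xe^{\Lambda/(20h)}\le2$, and by Jensen's inequality
$$\hE_X\Lambda\le20h\log\hE_Xe^{\Lambda/(20h)}\le20h\log\frac2{U(X)}.$$
Lemma~\ref{lower} finishes the proof.
\end{proof}

In view of \eqref{htrans}, the following consequence says that the Green operator gains almost two powers of $d$ relative to $U$.

\begin{corollary}\label{green}
For $X\in\Omega\cap Q_{2/3}$ and $0\le a\le\frac12$,
$$\hE_X\int_0^\tau d(Z_r)^{-2-a}\,dr\le Cd(X)^{-a-9\sigma}.$$
\end{corollary}

\begin{proof}
Let $d=d(X)$, and split the integral over the dyadic layers $\{\rho/2<d(\cdot)\le\rho\}$. By Proposition~\ref{occ}, a layer with $\rho\ge d$ contributes at most $C\rho^{-a-\sigma}d^{-3\sigma}$. For $\rho<d$ we use \eqref{hit}, and then apply Proposition~\ref{occ} at the point $Z_{T_\rho}$. The contribution is at most $C\rho d^{-1-5\sigma}\rho^{-a-4\sigma}$. Both geometric series are bounded by $Cd^{-a-9\sigma}$.
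\end{proof}

\section{Almost Lipschitz boundary Harnack estimate}\label{s4}

In this section $\Omega$ has $C^\beta$ slices, $\sigma\le10^{-3}\theta$, and $\eta=\theta/3$. We begin by comparing the domain with a moving half-space.

\begin{lemma}\label{step}
Let $X=(x,t)$ and $Y=(y,t)$ lie in $\Omega\cap Q_{2/3}$, with $d=d(X)$ small and $|x-y|\le d/(4M)$. Put $R=d^{1-\eta}$ and $s=R^2d^{4\sigma}$. Then
\begin{align}
\Big|\log\frac VU(X)-\log\frac VU(Y)\Big|&\le Cd^{\eta-5\sigma},\label{stepa}\\
|q(X)-q(Y)|&\le Cd^{\eta-5\sigma}\omega+Cd,\label{stepb}
\end{align}
where $\omega$ is the oscillation of $q$ on $\Omega\cap\big(\overline{B_R(x)}\times\{t-s\}\big)$.
\end{lemma}

\begin{proof}
Let $\ell_r$ be the first order Taylor polynomial of $F(\cdot,t-r)$ at $x'$. It differs from $F(\cdot,t-r)$ by at most $\rho=CR^{1+\theta}$ in $B_R'(x')$. Define the convex sets
$$K_r=\big\{z\in\overline{B_R(x)}:\ z_n\ge\ell_r(z')+2\rho\big\},\qquad0\le r\le s.$$
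Every $z\in K_r$ has $d(z,t-r)>0$, and $K_r$ contains all $z\in\overline{B_R(x)}$ with $d(z,t-r)\ge3\rho$. For a function $\psi$ on space-time put
$$S\psi(y)=\E\big[\psi(y+b_s,t-s);\ y+b_r\in K_r\text{ for all }r\le s\big].$$

Write $\delta=d^{\eta-5\sigma}$. Since $(1-\eta)(1+\theta)\ge1+\eta$, we have
\begin{equation}\label{errors}
\rho d^{-1-5\sigma}\le C\delta,\qquad R|x-y|/s\le\delta.
\end{equation}
Note that $d/2\le d(Y)\le2d$. Let $W\in\{U,V\}$. By \eqref{gauss} and Lemma~\ref{lower},
$$p_0:=\PP\Big(\max_{r\le s}|b_r|\ge R/2\Big)\le C\exp(-cd^{-4\sigma})\le d\,W(Y).$$

The martingale property gives $SW(y)\le W(Y)$. For a lower bound, take a path from $Y-3\rho e_n$ which stays in $\Omega$ and has $|b_r|<R/2$ up to time $s$. Raised by $3\rho$, it stays in the sets $K_r$, and raising does not decrease $W$ at its endpoint. Hence $SW(y)\ge W(Y-3\rho e_n)-p_0$. By \eqref{shift} and \eqref{errors},
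\begin{equation}\label{SW}
(1-C\delta)W(Y)\le SW(y)\le W(Y).
\end{equation}
This holds also for $Y=X$. Now \eqref{stepa} follows from Lemma~\ref{convex}, applied to $V$ and $U$, and from \eqref{errors}.

For \eqref{stepb}, let $q_0$ be one of the values of $q$ on the set that defines $\omega$, and let $v=w-q_0U$. Then $|v|\le2$ everywhere, and $|v|\le\omega U$ on that set. The paths from $Y$ that leave $\overline{B_R(x)}$ before time $s$ contribute at most $2p_0$ to $v(Y)$. Those that stay in the ball and in $\Omega$, but not in the sets $K_r$, contribute at most $\omega\,(U(Y)-SU(y))$. So
$$|v(Y)-Sv(y)|\le C(\delta\omega+d)\,U(Y).$$
Since $|Sv|\le\omega SU$, this and \eqref{SW} give
$$\Big|q(Y)-q_0-\frac{Sv}{SU}(y)\Big|\le C(\delta\omega+d),$$
and likewise at $X$. The function $S(v+\omega U)/SU$ takes values in $[0,2\omega]$, and by Lemma~\ref{convex} its values at $x$ and $y$ differ at most by the factor $e^\delta$. This proves \eqref{stepb}.
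\end{proof}

\begin{proposition}\label{first}
We have $V\ge cU$ in $Q_{2/3}$. Moreover, for every admissible $w$,
$$\|q\|_{C^\alpha_p(\Omega\cap Q_{0.6})}\le C,\qquad\alpha=1-23\sigma/\theta.$$
\end{proposition}

\begin{proof}
We sum \eqref{stepa} along a vertical segment, over points whose heights $d$ form a geometric sequence. Since $\eta>5\sigma$, the sum is bounded, and $V\ge cU$ follows from Lemma~\ref{lower}.

\emph{Step 1: points at the same time.} Suppose that for some $\kappa\in[0,1)$ and $r\le\frac23$,
\begin{equation}\label{ind}
|q(X)-q(Y)|\le C\big(|x-y|+d(X)+d(Y)\big)^\kappa
\end{equation}
for all $X,Y\in\Omega\cap Q_r$ with the same time coordinate. This is true for $\kappa=0$.

In Lemma~\ref{step} we have $s^\gamma\le R$, so $d(\cdot)\le CR$ on the set that defines $\omega$. Hence $\omega\le CR^\kappa$ for $X$ in a slightly smaller cylinder, and \eqref{stepb} becomes
$$|q(X)-q(Y)|\le Cd(X)^{\kappa'},\qquad\kappa'=(1-\eta)\kappa+\eta-5\sigma\in(0,1),$$
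when $|x-y|\le d(X)/(4M)$. For a general pair, we raise both points by $4M|x-y|$ in geometric steps and then compare the raised points. This gives \eqref{ind} with $\kappa'$ in place of $\kappa$, in a slightly smaller cylinder. (If the right-hand side is not small, there is nothing to prove.)

The iterates of $\kappa\mapsto\kappa'$ increase to $1-5\sigma/\eta$. So after finitely many steps \eqref{ind} holds in $Q_{0.65}$ with $\kappa=1-18\sigma/\theta$.

\emph{Step 2: different times.} Let $X=(x,t)$ and $Y=(y,t-s)$ lie in $\Omega\cap Q_{0.62}$, with $s>0$ small, and let $X^*=X+\sqrt s\,e_n$. By \eqref{gauss} and Lemma~\ref{lower},
$$\hP_{X^*}\Big(\max_{r\le s}|b_r|\ge s^{\frac12-\sigma}\Big)\le C\exp\big(Cs^{-3\sigma/2}-cs^{-2\sigma}\big)\le Cs.$$
We use $q(X^*)=\hE_{X^*}q(Z_{s\wedge\tau})$, and apply \eqref{ind} to the pairs $X,X^*$ and $Z_s,Y$. Together with \eqref{lip}, this gives
\begin{equation}\label{spacetime}
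|q(X)-q(Y)|\le C\big(|X-Y|^{1-2\sigma}+d(X)\big)^\kappa
\end{equation}
whenever $Y$ is not later than $X$.

\emph{Step 3: conclusion.} Let $X,Y\in\Omega\cap Q_{0.6}$, with $Y$ not later than $X$. We may assume that $d=d(X)$ is small. Let $\varrho=\varrho(X)$. If $|X-Y|\ge c\varrho$, then \eqref{spacetime} gives
\begin{equation}\label{final}
|q(X)-q(Y)|\le C|X-Y|^{\kappa/(1+5\sigma)}.
\end{equation}
Otherwise, \eqref{spacetime} and Lemma~\ref{interior} give $|w-q(X)U|\le Cd^\kappa U(X)$ in $\mathcal C(X)$. Interior estimates for $U$ and $w-q(X)U$ then yield $U(Y)\ge\frac12U(X)$ and $|q(Y)-q(X)|\le Cd^\kappa|X-Y|/\varrho$. This implies \eqref{final} again. Finally, $\kappa/(1+5\sigma)\ge\alpha$.
\end{proof}

\section{Higher order boundary Harnack estimates}\label{s5}

Throughout this section $e$ is a unit vector with $e\cdot e_n=0$, and
$$k=\Big\lfloor\frac1{40\sigma}\Big\rfloor.$$
We first estimate tangential derivatives when the boundary is smooth. We use the change of variables $\Phi(x',y,t)=(x',y+G(x',y,t),t)$ of Lemma~\ref{flat}.

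\begin{proposition}\label{tangential}
Let $F$ be smooth, with $|F|\le H/3$. Let $\lambda\ge1$, and assume that $\partial_e^jF$ satisfies \eqref{lip} with constant $M\lambda^j$ for $0\le j\le k$. Then for every admissible $w$,
$$|\partial_e^k(q\circ\Phi)(x',y,t)|\le C\big(\lambda y^{-20\sigma}\big)^k\qquad\text{for }(x',t)\in Q'_{0.6},\ 0<y<\tfrac1{10}.$$
The constant depends only on $n,\gamma,M,H$.
\end{proposition}

\begin{proof}
Write $\tilde U=U\circ\Phi$, $z_j=\partial_e^j(w\circ\Phi)$ and $\varrho=y^{1+5\sigma}$. Let $D$ denote derivatives in $(x',y)$. Let $\mathcal R_j=\{(x',t)\in Q'_{r_j},\ 0<y<y_j\}$, where $r_j$ decreases strictly from $\frac23$ to $0.6$ and $y_j$ from $\frac15$ to $\frac1{10}$. Note that $\Phi(\mathcal R_0)\subset Q_{2/3}$. We prove by induction on $j\le k$ that
\begin{equation}\label{claim}
|D^iz_j|\le C\big(\lambda y^{-20\sigma}\big)^j\varrho^{-i}\,\tilde U\qquad\text{in }\mathcal R_j,\text{ for all }i\ge0.
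\end{equation}
Since $U$ is itself admissible, the proposition then follows from the quotient rule.

For $j=0$, \eqref{claim} follows from \eqref{der}, \eqref{G} and the chain rule. Let $j\ge1$, and let $\mathcal H$ be the transformed heat operator \eqref{H}. Differentiating $\mathcal Hz_0=0$, we find
$$\mathcal Hz_j=\sum_{l=1}^j\binom jl\Big(\partial_e^lA:D^2z_{j-l}-\partial_e^la\;\partial_yz_{j-l}\Big).$$
Also $z_j=\partial_ez_{j-1}$. So \eqref{H} and the induction hypothesis give
$$|\mathcal Hz_j|+|Dz_j|+\varrho^{-1}|z_j|\le C\lambda^jy^{-20\sigma(j-1)}\varrho^{-2}\,\tilde U=C\lambda^jy^{-2-a_j}\,\tilde U\qquad\text{in }\mathcal R_{j-1},$$
where $a_j=20\sigma j-10\sigma\le\frac12$.

Let $\zeta$ be a smooth function on $\{y\ge0,\ t\le0\}$ which equals $1$ near $\overline{\mathcal R_j}$ and vanishes near the part of $\{y>0\}$ outside $\mathcal R_{j-1}$. Then $\mathcal H(\zeta z_j)$ obeys the same bound. As $F$ is smooth, $w$ is smooth up to $\partial\Omega\cap Q_1$ and vanishes there. Hence $z_j$ vanishes continuously on $\{y=0\}$. We apply It\^o's formula to $f=(\zeta z_j)\circ\Phi^{-1}$ up to time $\tau\wedge T_\rho$ and let $\rho\to0$. With \eqref{htrans} and Corollary~\ref{green}, we obtain
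$$|f(X)|\le C\lambda^j\,\E_X\int_0^{\tau\wedge T_0}\big(Ud^{-2-a_j}\big)(Z_r)\,dr\le C\lambda^jd(X)^{-a_j-9\sigma}U(X).$$
Thus, where $\zeta=1$,
$$|z_j|\le CE,\qquad E:=y^\sigma\big(\lambda y^{-20\sigma}\big)^j\,\tilde U\ge\tilde U.$$

It remains to estimate the derivatives. Fix a point of $\mathcal R_j$, and consider the ball of radius $c\varrho$ around it at that time. On this ball $E$ varies by a bounded factor, because $|D\log\tilde U|\le C/\varrho$. By the case $j=0$, we have $\varrho^m|D^mz_j|\le C\varrho^{-j}E$ there for every $m$. Interpolation between the orders $0$ and $m$ gives
$$\varrho^i|D^iz_j|\le C\varrho^{-ij/m}E.$$
For large $m$ we have $\varrho^{-ij/m}\le y^{-\sigma}$, and \eqref{claim} follows.
\end{proof}

Next we show that moving the boundary by $\delta$ changes a $C^\alpha_p$ quotient by little more than $\delta^\alpha$. The paths that notice the change mostly do so early, before the quotient has had time to vary.

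\begin{proposition}\label{stab}
Let $w$ be admissible, with $\|q\|_{C^\alpha_p(\Omega\cap Q_{0.6})}\le C_0$ for some $\alpha\in(0,1)$. Let $\bar F$ be continuous, with $F\le\bar F\le F+\delta$ and $\delta$ small. Let $\bar q$ be the quotient defined by the same $\varphi$ in the domain $\{x_n>\bar F\}$. Then
$$|\bar q(X)-q(X)|\le C\delta^{\alpha-14\sigma}\qquad\text{for }X\in Q_{0.55}\text{ with }d(X)\ge\delta^{1-6\sigma},$$
where $C$ depends also on $\alpha$ and $C_0$.
\end{proposition}

\begin{proof}
Let $\bar T$ be the hitting time of $\{x_n\le\bar F\}$, so that $T_\delta\le\bar T\le T_0$. By \eqref{hit}, $\hP_X(\bar T\le\tau)\le C\delta^\sigma\le\frac12$. We have $q(X)=\hE_X\varphi(Z_\tau)$ and $\bar q(X)=\hE_X[\varphi(Z_\tau)\mid\bar T>\tau]$. Hence, by the strong Markov property,
\begin{equation}\label{diff}
|\bar q(X)-q(X)|\le2\,\hE_X\big[|q(Z_{\bar T})-q(X)|;\ \bar T\le\tau\big].
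\end{equation}

Let $\mathcal G$ be the event that $|b_r|\le\delta^{-2\sigma}\max\{\sqrt r,\delta\}$ for all $r\le1$. By \eqref{gauss} on dyadic time intervals and by Lemma~\ref{lower},
$$\hP_X(\mathcal G^c)\le C|\log\delta|\exp\big(C\delta^{-3\sigma}-c\delta^{-4\sigma}\big)\le\delta.$$
Since $|q|\le1$, the bound $|q(Y)-q(X)|\le C|Y-X|^\alpha$ holds also for $Y\notin Q_{0.6}$. Therefore \eqref{diff} gives
\begin{equation}\label{diff2}
|\bar q(X)-q(X)|\le C\delta^{-2\sigma}\Big(\delta^\alpha+\sum_ss^{\alpha/2}P(s)\Big),\qquad P(s):=\hP_X(s\le\bar T\le\tau),
\end{equation}
where $s$ runs over the numbers $2^i\delta^2\le1$, $i\ge0$.

Let $r\le\delta^{5\sigma}$. On $\mathcal G$ we have $r<\tau$ and $Z_r\in Q_{2/3}$. The Markov property at time $r$ and \eqref{hit} give
$$P(r)\le\delta+C\delta^{1-5\sigma}\,\hE_X\Big[\frac1{\max\{d(Z_r),\delta\}};\ r<\tau\Big].$$
For $\delta^2\le s\le\delta^{5\sigma}$ we integrate this over $r\in[0,s]$. The part where $d(Z_r)\ge\sqrt s$ is estimated trivially. For the rest we apply Proposition~\ref{occ} to the dyadic values $\rho\in[\delta,2\sqrt s]$. Since $P$ is nonincreasing,
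$$sP(s)\le s\delta+C\delta^{1-5\sigma}\Big(\sqrt s+\sum_\rho\rho\,\delta^{-4\sigma}\Big)\le C\delta^{1-9\sigma}\sqrt s.$$
For $s\ge\delta^{5\sigma}$ we use $P(s)\le P(\delta^{5\sigma})$. Altogether $P(s)\le C\delta^{1-12\sigma}s^{-1/2}$ for $\delta^2\le s\le1$. As $\alpha<1$, the sum in \eqref{diff2} is at most $C\delta^{\alpha-12\sigma}$.
\end{proof}

The two propositions combine into a statement that turns any H\"older estimate for the quotient into a higher order one.

\begin{proposition}\label{improve}
Let $q$, $\alpha$ and $C_0$ be as in Proposition~\ref{stab}, with $\alpha>14\sigma$, and let $q_0(x',t)$ be the boundary values of $q$. Assume that the restriction of $F$ to every line with direction $e$ has $C^\beta$ norm at most $M$. Then
$$|\Delta^k_{he}q_0|\le Ch^{\mu_0},\qquad\mu_0=\frac{\alpha-14\sigma}{1/\beta+100\sigma}<k,$$
for all $h>0$, whenever the points involved lie in $Q'_{0.55}$.
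\end{proposition}

\begin{proof}
We may assume that $h$ is small. Define $\delta$ by $h=\delta^{1/\beta+100\sigma}$, and let $\lambda=C\delta^{-1/\beta}$. Convolve $F$ in the direction $e$, at scale $1/\lambda$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,\lceil\beta\rceil$ vanish. If $C$ is large, this changes $F$ by at most $\delta/4$. Then mollify in all variables at a much smaller scale, and add $\delta/2$. We obtain a smooth $\bar F$ with $F\le\bar F\le F+\delta$, which satisfies the hypotheses of Proposition~\ref{tangential} with $CM$ in place of $M$.

Let $\bar\Phi$ be the change of variables for $\bar F$, fix $y=2\delta^{1-6\sigma}$, and set $\bar q_0(x',t)=\bar q(\bar\Phi(x',y,t))$. The point $\bar\Phi(x',y,t)$ lies above $(x',t)$, and its height $d$ is between $\delta^{1-6\sigma}$ and $4\delta^{1-6\sigma}$. So Proposition~\ref{stab} and the H\"older continuity of $q$ give
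$$|q_0-\bar q_0|\le C\delta^{\alpha-14\sigma}\qquad\text{in }Q'_{0.55}.$$
Proposition~\ref{tangential} gives
$$|\Delta^k_{he}\bar q_0|\le C\big(h\lambda\delta^{-20\sigma}\big)^k\le C\delta^{80\sigma k}\le C\delta,$$
because $k\ge\frac1{80\sigma}$. Hence $|\Delta^k_{he}q_0|\le C\delta^{\alpha-14\sigma}=Ch^{\mu_0}$. Finally, $\mu_0<\frac1{100\sigma}<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\sigma=\varepsilon\theta/200\le10^{-3}\theta$. After dividing by constants, $u_1$ and $u_2$ are admissible. Let $q_i=u_i/U$, so that $u_1/u_2=q_1/q_2$. By \eqref{u2V} and Proposition~\ref{first}, $q_2$ is bounded below in $\Omega\cap Q_{0.6}$, and both $q_i$ are bounded in $C^\alpha_p(\Omega\cap Q_{0.6})$ with $\alpha=1-\frac{23}{200}\varepsilon$. This gives the first estimate.

Proposition~\ref{improve} applies to $q_1$ and $q_2$ in every horizontal direction, with
$$\frac1{\mu_0}\le\frac{1/\beta+\varepsilon/2}{1-\varepsilon/5}<\frac1\beta+\varepsilon.$$
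By (C), the boundary values of $q_1$ and $q_2$ are bounded in $C^\mu(B'_{1/2})$ at each time $t\in(-\frac14,0]$. So is their quotient $g$. The last assertions follow by letting $\varepsilon\to0$, and then $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
Again we may assume that $u_1,u_2$ are admissible. In a $\Lip(1,\frac12)$ domain all lateral boundary points are regular, so $U$ vanishes continuously on $\partial\Omega\cap Q_1$. Formula \eqref{adm} in a longer cylinder continues $u_1$, $u_2$ and $U$ past $t=0$. We apply (D) to the pairs $(u_i+2U,U)$ and $(U,u_2)$. It shows that $q_i=u_i/U$ belongs to $C^\alpha_p(\Omega\cap Q_{0.6})$ for some $\alpha\in(0,1)$, and that $q_2$ is bounded below there.

Since $F$ is bounded, \eqref{lip} holds for every $\gamma<\frac12$. So in Proposition~\ref{improve} we can keep $\alpha$ fixed, and take $\sigma$ arbitrarily small and $\beta$ arbitrarily large, for all $e$ in the span of $e_1,\dots,e_m$. Then $\mu_0$ is arbitrarily large, and (C) concludes the proof.
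\end{proof}

\section{Optimality of the exponent}\label{s6}

The example is a half-space which turns by a small angle in a very short time.

\begin{proof}[Proof of Theorem~\ref{sharp}]
It is enough to take $n=2$. Let $\chi\in C_c^\infty(\R)$, with $\chi(x_1)=x_1$ on $[-1,1]$. For small $\ell>0$ put
$$F(x_1,t)=\ell^{2\gamma}\chi(x_1)\min\big\{1,(1+t/\ell^2)_+\big\}.$$
These functions satisfy Definition~\ref{def} with $H=1$, and their $x_1$-derivatives of every order are bounded, uniformly in $\ell$. For $t\le-\ell^2$ let
$$u_1=x_2^3+6(t+\ell^2)x_2,\qquad u_2=x_2.$$
Continue them to $-\ell^2\le t\le0$ as the solutions of polynomial growth that vanish on $\partial\Omega$. In that interval they lie between $0$ and the caloric extensions of $(x_2)_+^3$ and $(x_2)_+$. So $u_1$ is uniformly bounded in $Q_1$, and \eqref{norm} holds uniformly.

Fix $\xi\in\R$ and rescale:
$$(v_1,v_2)(x,t)=\big(\ell^{-3}u_1,\ \ell^{-1}u_2\big)\big(\ell^\sigma\xi+\ell x_1,\ \ell x_2,\ \ell^2(t-1)\big),\qquad0\le t\le1.$$
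On bounded sets the new domain is $\{x_2>(\xi+\ell^{2\gamma}x_1)t\}$, and the initial data are $x_2^3$ and $x_2$. As $\ell\to0$, the functions $v_i$ converge to the solutions in $\{x_2>\xi t\}$ with the same initial data. By the boundary Schauder estimates, the convergence at $t=1$ is in $C^1$ up to the boundary. The method of images gives the limits:
$$v_i(x_1,\xi+z,1)\longrightarrow\frac1{\sqrt{4\pi}}\int_0^\infty e^{-(\xi+z-r)^2/4}\,(1-e^{-zr})\,r^{p_i}\,dr,\qquad p_1=3,\quad p_2=1.$$
Taking the quotient of the derivatives at $z=0$, we find
$$\ell^{-2}g(\ell^\sigma\xi,0)\longrightarrow m(\xi):=\frac{\int_0^\infty r^4e^{-(r-\xi)^2/4}\,dr}{\int_0^\infty r^2e^{-(r-\xi)^2/4}\,dr}.$$

Suppose that $\|g(\cdot,0)\|_{C^\mu(B'_{1/2})}$ stays bounded along a sequence $\ell\to0$. Let $j>\mu$ be an integer. The $j$-th differences in $\xi$ of the left-hand side are $O(\ell^{\sigma\mu-2})$, and $\sigma\mu>2$. So all $j$-th differences of $m$ vanish, and $m$ is a polynomial. This is impossible, because $m>0$ and $m(\xi)\to0$ as $\xi\to-\infty$.
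\end{proof}

\section{Transport noise and higher regularity of free boundaries}\label{s7}

Theorem~\ref{main} is local in the following sense. Suppose that near a boundary point, say the origin, a domain is the supergraph of a function satisfying \eqref{lip}. After a parabolic dilation by a small factor $r$, this function is bounded by $Cr^{2\gamma-1}$ in $Q_2'$. We cut it off in $x'$, extend it constantly in time, and take $H=4Cr^{2\gamma-1}$. Then $Q_1$ corresponds to a cylinder of radius $r$ and height $O(r^{2\gamma})$, which is as small as we wish.

\begin{proof}[Proof of Corollary~\ref{corspde}]
Almost surely $\xi$ is locally $C^\gamma$ for every $\gamma<\frac12$. Fix such a path. Near each boundary point, after a rotation, the moving domain $D+\xi(t)$ is $\Lip(1,\gamma)$ for all $\gamma<\frac12$ and has $C^\infty$ slices. The solutions are
$$v_i(x,t)=\E\big[u_i(x+b_t,0);\ x+b_r\in D+\xi(t-r)\text{ for all }r\le t\big].$$
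By the strong Markov property they are multiples of admissible functions in every small cylinder at positive time. Moreover $v_2>0$ for $t>0$, since $D$ is connected. So Theorem~\ref{main} applies at every boundary point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corfb}]
The derivatives $\partial_iv$ are caloric in $\Omega\cap Q_1$, because $f$ does not depend on $x$. They vanish continuously on $\partial\Omega$, because $v\ge0$ is $C^1$ in space. At each time, the level sets $\{v=\delta\}$ are locally graphs with gradient $-\nabla_{x'}v/\partial_nv$, and they converge to the free boundary as $\delta\downarrow0$. The quotients $\partial_iv/\partial_nv$ are H\"older continuous up to the boundary, by (D) in the first case and by Theorem~\ref{main} in the second. Hence
$$\partial_iF=-\frac{\partial_iv}{\partial_nv}\Big|_{\partial\Omega},\qquad i<n,$$
and in both cases the slices are locally uniformly $C^\beta$ for some $\beta>1$. Theorem~\ref{main} now shows that $C^\beta$ slices are in fact $C^{\beta+1/2}$. We conclude by iteration.
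\end{proof}

\appendix

\section{Technical tools and lemmas}

The first lemma is a boundary Harnack inequality for convex slices with arbitrary motion. Its proof follows the approach of Brascamp and Lieb \cite{BL76} to log-concavity for the heat equation.

\begin{lemma}\label{convex}
Let $K_r$, $0\le r\le s$, be convex subsets of a closed ball of radius $R$, such that $\{(z,r):z\in K_r\}$ is closed. Put
$$S\psi(y)=\E\big[\psi(y+b_s);\ y+b_r\in K_r\text{ for all }r\le s\big].$$
If $\psi_1,\psi_2$ are bounded Borel functions, nonnegative on $K_s$, then
$$S\psi_1(x)\,S\psi_2(y)\le e^{R|x-y|/s}\,S\psi_1(y)\,S\psi_2(x)\qquad\text{for all }x,y.$$
\end{lemma}

\begin{proof}
It suffices to prove the inequality when the constraint is imposed only at the times $jh$, $1\le j\le m$, with $h=s/m$, and then to let $m=2^i\to\infty$. We may assume that the sets $K_{jh}$ have interior points, as otherwise both sides vanish. Let $\Gamma(z)=(4\pi h)^{-n/2}e^{-|z|^2/(4h)}$, and define
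$$p_1(x,z)=\Gamma(x-z),\qquad p_{j+1}(x,z)=\int_{K_{jh}}p_j(x,\zeta)\,\Gamma(\zeta-z)\,d\zeta.$$
These kernels are smooth and positive. We claim that
\begin{equation}\label{hess}
D_z^2\log p_j\le-\frac1{2jh}I,\qquad\|D_xD_z\log p_j\|\le\frac1{2jh},
\end{equation}
in the operator norm. This is clear for $j=1$.

Assume \eqref{hess} for $j$, and let $\nu$ be the probability measure on $K_{jh}$ proportional to $p_j(x,\zeta)\Gamma(\zeta-z)d\zeta$. By (B), $\operatorname{Var}_\nu f\le\frac{2jh}{j+1}\|\nabla f\|_{L^\infty}^2$. So for unit vectors $e,e'$,
$$(e\cdot\nabla_z)^2\log p_{j+1}=-\frac1{2h}+\operatorname{Var}_\nu\Big(\frac{e\cdot\zeta}{2h}\Big)\le-\frac1{2(j+1)h},$$
and
\begin{align*}
\big|(e\cdot\nabla_x)(e'\cdot\nabla_z)\log p_{j+1}\big|&=\Big|\operatorname{Cov}_\nu\Big(e\cdot\nabla_x\log p_j(x,\zeta),\frac{e'\cdot\zeta}{2h}\Big)\Big|\\
&\le\frac{2jh}{j+1}\cdot\frac1{2jh}\cdot\frac1{2h}=\frac1{2(j+1)h}.
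\end{align*}
This proves \eqref{hess}. Integrating the mixed derivative for $j=m$, we get
$$p_m(x,z)\,p_m(y,z')\le e^{|x-y||z-z'|/(2s)}\,p_m(y,z)\,p_m(x,z').$$
Multiply by $\psi_1(z)\psi_2(z')$ and integrate over $K_s\times K_s$, where $|z-z'|\le2R$.
\end{proof}

The second lemma is the usual flattening by a regularised distance (see \cite{Li96}), with the time scale adapted to $\gamma$.

\begin{lemma}\label{flat}
Let $F$ be as in Proposition~\ref{tangential}, and let $\psi\ge0$ be a mollifier supported in the unit ball of $\R^{n-1}\times\R$. For a small $c_0=c_0(n,\gamma,M)$ define
$$G(x',y,t)=\int F\big(x'-c_0y\zeta,\ t-(c_0y)^{1/\gamma}r\big)\,\psi(\zeta,r)\,d\zeta\,dr.$$
Then $\Phi(x',y,t)=(x',y+G,t)$ is a diffeomorphism of $\{y>0\}$ onto $\Omega$, and $\frac y2\le d\circ\Phi\le\frac{3y}2$. For $0<y<1$, $i\ge1$ and $0\le j\le k$,
\begin{equation}\label{G}
|D^i\partial_e^jG|\le C\lambda^jy^{1-i},\qquad|\partial_t\partial_e^jG|\le C\lambda^jy^{-1-3\sigma},
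\end{equation}
where $D$ acts in $(x',y)$. In the new variables the heat operator is
\begin{equation}\label{H}
\mathcal H=\partial_t-A:D^2+a\,\partial_y,\qquad|\partial_e^jA|\le C\lambda^j,\quad|\partial_e^ja|\le C\lambda^jy^{-1-3\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
On the support of $\psi$, the values of $F$ in the integral differ from $F(x',t)$ by at most $2Mc_0y$. Moving the derivatives onto the kernel, we can write $y^iD^iG$ and $y^{1/\gamma}\partial_tG$ as integrals of the same form, with kernels of mean zero. So they are bounded by $Cy$. The same argument applies to $\partial_e^jF$. Since $1-1/\gamma=-1-\sigma/\gamma$, this gives \eqref{G}.

The kernel for $y\,\partial_yG$ does not depend on $c_0$. Thus for small $c_0$ we have $|\partial_yG|\le\frac12$ and $|G-F|\le\frac y2$, which proves the statements about $\Phi$.

The derivatives $\partial_{x_i}$ for $i<n$, $\partial_{x_n}$ and $\partial_t$ become
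$$\partial_i-\frac{\partial_iG}{1+\partial_yG}\,\partial_y,\qquad\frac1{1+\partial_yG}\,\partial_y,\qquad\partial_t-\frac{\partial_tG}{1+\partial_yG}\,\partial_y.$$
Hence $A$ is a smooth function of $DG$, and $a$ is linear in $D^2G$ and $\partial_tG$, with coefficients that are smooth functions of $DG$. Now \eqref{H} follows from \eqref{G}.
\end{proof}

\end{document}
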